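\documentclass[reprint,prx,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ns}{\mathrm{N_s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Nuclear spin probe of the full charge statistics of a single dark defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charge of a single optically dark defect can be monitored through its electron spin with a nearby qubit. Existing versions of this probe need strong coupling, and their spin signal ends at the first ionization. We show theoretically that the defect's own nuclear spin removes both restrictions. Two swaps and a set of charge-selective $\pi$ pulses measure any multi-time correlation of the charge, in a number of runs that does not depend on its order. For a probe with white dephasing noise and weak coupling $a$, any two kinetic models with different charge statistics can then be told apart in a time of order $a^{-4}$, which we prove optimal. Without the nucleus, the best adaptive steady-state protocol takes a time of order $a^{-2m}$, where $m$ is the first order at which the signals of the two models differ and can be arbitrarily large. For separating steady-state ionization from spin relaxation with a magnetic probe at distance $r$, the optimal time falls from $r^{24}$ to $r^{12}$.
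\end{abstract}

\maketitle

Solid state qubits share their host with dopants and traps that gain and lose electrons~\cite{Koenraad,Wolfowicz}. These events shift transition frequencies, rearrange the spin bath, and erase information held in ancillary spins. Suppressing them requires knowing their mechanism. A defect that exchanges electrons with a band and one that is gated by a neighboring trap can have the same mean charge and the same relaxation time. They differ in dwell-time distributions and in correlations among several times.

For bright defects such statistics follow from fluorescence time traces~\cite{Aslam}. At cryogenic temperature, dark traps can be followed through the optical Stark shifts of nearby emitters, provided that they switch slowly enough to be read one state at a time~\cite{Ji,Delord}. Otherwise one can correlate sequential weak measurements~\cite{Wang,Meinel}, but each additional time argument multiplies the signal by another small factor.

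A different approach, which works at room temperature, was demonstrated by Marcks \emph{et al.}~\cite{Marcks} with the nitrogen vacancy (NV) center in diamond. Substitutional nitrogen is paramagnetic when neutral ($\Ns^0$, the P1 center) and has no electron spin when ionized ($\Ns^+$). From double electron-electron resonance (DEER) on two strongly coupled centers, they obtained the neutral populations and a charge relaxation time averaged over the pair. From the decay of a pumped spin polarization they obtained a photoionization rate. Related methods address surface spins~\cite{Dwyer} and P1 ensembles~\cite{Yoon}. The pumped polarization leaves with the electron, however. It says nothing about later events, and its decay adds ionization to ordinary spin relaxation.

Here we move the polarization to the nitrogen nucleus, which stays behind, and use it to accumulate the parity of the charge at chosen times. We derive the resulting signal exactly and show that it determines the full probability law of the charge trajectory at any nonzero coupling. We then find the optimal weak-coupling scaling of the averaging time over all adaptive protocols, both with and without the nucleus.

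Several ingredients are known. Charge-dependent nuclear resonance has identified the dark state of a single NV center~\cite{Waldherr} and has been used on ionized donors in silicon~\cite{Dreher}. Nuclear spins of dark diamond defects have been controlled with NV readout~\cite{Degen,Goldblatt,Ungar}. Accumulating a multi-time correlator on an ancilla is a standard quantum algorithm~\cite{Pedernales}. Our contributions are their combination into a self-calibrating charge probe and the matching upper and lower bounds. All results are analytical.

\section{Results}

\subsection{Spin-charge defects with hidden kinetics}

Let $n(t)=1$ when the defect is neutral and $n(t)=0$ when it is ionized. We take $n$ to be a function of a stationary, irreducible Markov chain with finitely many states, which we call a \emph{network}. Its states may include the occupations of any number of traps, and detailed balance is not assumed. We write $\rho\in(0,1)$ for the neutral population, $k_i$ for the mean ionization rate of the neutral defect, and $\mu$ for the smallest stationary probability of a state.

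The rates do not depend on the spins. Ionization discards the electron spin, recapture supplies an unpolarized one, and the bound spin depolarizes at rate $\gamma$. We set $\Lambda=\gamma+k_i$ and denote by $\lambda>0$ the relaxation gap of the charge and electron spin, defined in Sec.~\ref{m:record}. For a two-state defect with recapture rate $k_r$, $\lambda=\min(\Lambda,k_i+k_r)$. When two networks are compared, $\mu$ and $\lambda$ are the smaller of their two values.

The probe qubit, with Pauli operator $Z$, has dipolar coupling $a>0$ and Stark coupling $d$ to the defect:
\begin{equation}
H=\frac{b}{2}ZB,\qquad bB=\frac a2\,n\,\sigma_z+d\,(\rho-n).
\label{H}
\end{equation}
Here $b=a/2+|d|$, so the eigenvalues of $B$ lie in $[-1,1]$. The mean Stark shift is absorbed in the probe frequency. The probe and the dark electron have Markovian pure dephasing rates $\Gamma$ and $\Gamma_e$. The relevant measure of coupling is the rate
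\begin{equation}
\kappa=b^2/\Gamma .
\end{equation}
Scaling statements refer to $\kappa\to0$ with $d/a$ and all other rates fixed. Pulses and probe readout are treated as instantaneous, DEER pulses drive all hyperfine lines alike, and the readout has visibility $v_0$.

The published data already give a reason to look beyond two states. A two-state defect has charge relaxation time $T_c=1/(k_i+k_r)$ and $k_i=(1-\rho)/T_c$. Its spin lifetime therefore obeys
\begin{equation}
T_1=1/\Lambda\le T_c/(1-\rho).
\end{equation}
The dark values in Ref.~\cite{Marcks}, $T_c=0.41(7)$~ms and $\bar\rho=0.360(6)$, give $T_1\le0.64(11)$~ms, while the measured lifetime is $1.9(2)$~ms. No single two-state model of this kind reproduces all three numbers. The two centers may have unequal rates, traps may be involved, or recapture may preserve spin. The quoted averages do not decide among these possibilities.

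\subsection{Nuclear storage and readout}

Let the defect have a spin-$1/2$ nucleus, such as $^{15}$N, whose projection survives a change of charge. Losses are treated in Sec.~\ref{s:rates}. The hyperfine interaction is present only in the neutral state. A $\pi$ pulse on the neutral-state nuclear lines, covering both electron projections, thus multiplies the nuclear polarization by
\begin{equation}
\chi(t)=1-2n(t).
\end{equation}
Similarly, an electron-nuclear swap built from three line-selective $\pi$ pulses acts only if the defect is neutral. One run has four steps.
\begin{enumerate}
\item Randomize the electron spin. Take $L$ out-of-phase DEER shots of length $\tau$, and let $Y_1$ be the sum of their outcomes $\pm1$.
\item At time $t_{\rm in}$, draw a random sign $\xi$, invert the electron if $\xi=-1$, and swap it with the nucleus.
\item Apply nuclear $\pi$ pulses at times $t_1,\dots,t_m$.
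\item At time $t_{\rm out}$, swap again and take $L$ more shots, with sum $Y_2$.
\end{enumerate}
We show in Sec.~\ref{m:signal} that, for every charge trajectory,
\begin{equation}
\E[\xi Y_1Y_2\,|\,n]=u_1[n]\,u_2[n]\prod_{j=1}^m\chi(t_j).
\label{signal}
\end{equation}
The weights $u_1$ and $u_2$ depend only on the charge during the first and last DEER blocks. They vanish unless the defect is neutral at the adjacent swap. Equation~\eqref{signal} needs neither stationarity nor a Markov model, so arbitrary illumination may be applied between the swaps.

The couplings, the electron relaxation rate and the readout visibility enter only through the weights. Each additional time argument costs one pulse and no signal. The first block may also be replaced by the Hartmann-Hahn pump of Ref.~\cite{Marcks}. Then $Y_1=1$, $u_1$ is the pumped polarization, and a run needs only one readout block.

Randomizing the pulse pattern gives access to other statistics. Consider any function
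\begin{equation}
F[n]=\sum_{S\subseteq\{1,\dots,m\}}c_S\prod_{j\in S}\chi(t_j),
\qquad \sum_S|c_S|\le1 .
\label{F}
\end{equation}
This is the class of bounded Fourier norm familiar from learning theory~\cite{KM}. We apply the pulses in $S$ with probability $|c_S|$ and multiply the result by the sign of $c_S$, recording zero with any remaining probability. Besides the correlators, the class contains
\begin{align}
\mathbf 1\{\chi(t_j)=x_j\ \text{for all } j\}&=\prod_j\frac{1+x_j\chi(t_j)}2,
\label{pattern}\\
z^J=\prod_{j<m}\Big[\frac{1+z}2&+\frac{1-z}2\chi(t_j)\chi(t_{j+1})\Big],
\label{count}
\end{align}
where $x_j=\pm1$, $-1\le z\le1$, and $J$ counts the charge changes between consecutive sampling times. In each factor the absolute coefficients sum to one, so both products satisfy Eq.~\eqref{F}. The mean of Eq.~\eqref{pattern} is the probability of any prescribed charge history, and these probabilities determine the law of $n(t)$. The mean of Eq.~\eqref{count} generates the counting statistics.

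\textbf{Result 1 (full statistics).} \emph{Let $b\le\Gamma$, $\Lambda\le\Gamma/2$ and $0<\epsilon\le1$. For any network and any $F$ of the form~\eqref{F}, the ratio of the signals for $F$ and for no nuclear pulses estimates $\E F$ within $\epsilon$, with probability at least $0.9$, after}
\begin{equation}
N=\frac{C}{\epsilon^2}\Big(\frac{b}{\rho a}\Big)^4
\Big(1+\frac{\Lambda}{v_0^2\kappa}\Big)^2
\label{runs}
\end{equation}
\emph{runs, where $C$ is a numerical constant. A run lasts at most $t_m-t_1+\Lambda^{-1}+3\lambda^{-1}\ln[32/(\mu\epsilon)]$.}

The number of runs is independent of $m$. The estimate needs no calibration of $a$, $d$, $\gamma$ or $v_0$. For example, a single nuclear pulse gives $1-2\rho$ directly. A DEER fit needs resolved oscillations to do the same, since at leading order it depends only on $\rho a^2$.

\subsection{Ionization and recapture rates}\label{s:rates}

For a two-state defect no nuclear pulses are needed, and an imperfect memory can be treated exactly. Suppose each ionization-recapture cycle retains an unknown fraction $\zeta>0$ of the nuclear polarization. Assigning this loss to the recapture, the polarizations carried by the neutral and ionized states evolve with
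\begin{equation}
\mathsf A=\begin{pmatrix}-k_i&\zeta k_r\\ k_i&-k_r\end{pmatrix}.
\end{equation}
By the Markov property the weights in Eq.~\eqref{signal} factor out. The mean signal at $T=t_{\rm out}-t_{\rm in}$ then satisfies $\mathcal S(T)/\mathcal S(0)=(e^{T\mathsf A})_{11}$. For $\zeta=1$ this is $\rho+(1-\rho)e^{-(k_i+k_r)T}$. For any $\zeta>0$ it is a sum of two exponentials with nonzero amplitudes, because $\mathsf A$ is diagonally similar to a symmetric matrix with nonzero off-diagonal entries. Their decay rates $\nu_\pm$ add to $-\mathrm{tr}\,\mathsf A$, so
\begin{equation}
k_i=-\frac{\mathcal S'(0)}{\mathcal S(0)},\qquad k_r=\nu_++\nu_--k_i .
\label{rates}
\end{equation}
One steady-state curve thus gives both rates, whatever the values of $\gamma$ and $\zeta$.

The two centers of Ref.~\cite{Marcks} can also be measured separately. Neglect their mutual interaction and any switching within a shot. The DEER phase is then $(a_1s_1+a_2s_2)\tau/2$, with $s_{1,2}\in\{0,\pm1\}$. Choosing $a_2\tau/2=2\pi$ removes center 2 in all three of its states, even if the two charges are correlated. The reported couplings, $158.6$ and $125$~kHz, leave an amplitude $\sin(2\pi a_1/a_2)=0.99$ for center 1, before probe decoherence. The opposite choice leaves $-0.97$ for center 2.

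\subsection{Optimal averaging times}

We now allow any protocol of total duration $t$ that starts with the defect in its unpolarized steady state. It may use noiseless ancillas at the probe, arbitrary measurements on them and on the probe, and adaptive unitary pulses on the defect spins. We call it \emph{electron-only} if it acts on the defect only by rotating the electron. This class includes Ramsey electrometry, dynamical decoupling, DEER, Hartmann-Hahn pumping and sequential weak measurement.

The task is to distinguish two given networks with error probability at most $1/3$. They have the same $a$, $d$, $\rho$, $\Gamma$ and $\Gamma_e$, but may have different $\gamma$. We assume $\Gamma\Gamma_e\ge a^2/4$, which holds at weak coupling.

\textbf{Result 2 (with the nucleus).} \emph{Every protocol needs}
\begin{equation}
t\ge\frac{\mu\lambda}{72\,\kappa^2}.
\label{lower2}
\end{equation}
\emph{If the charge trajectories of the two networks have different laws, the nuclear sequence succeeds in time $O(\kappa^{-2})$.}

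The second statement follows from Result 1, applied to a correlator on which the networks differ. For $d=0$, Eq.~\eqref{lower2} also bounds the time needed to detect that the defect is present. Each of its charge correlators can therefore be measured with the same scaling as its existence.

Without the nucleus, the cost depends on how the networks differ. Let $K_k$ be the $k$-time symmetrized correlator of $B$, with an arbitrary spin axis in place of $z$ at each time [Eq.~\eqref{K}].

\textbf{Result 3 (without the nucleus).} \emph{Suppose the networks have the same $K_k$ for all $k<m$, where $m\ge2$, and let $\kappa\le\mu\lambda/32$. Every electron-only protocol needs}
\begin{equation}
t\ge\frac1{18\lambda}\Big(\frac{\lambda}{2\kappa}\Big)^m .
\label{lower3}
\end{equation}
\emph{If their $K_m$ differ, time $O(\kappa^{-m})$ suffices.}

For independent classical samples in strong noise, the first differing moment is known to set the sample complexity~\cite{Bandeira,Balanov}. Result 3 establishes such a law for a continuously monitored quantum source under arbitrary feedback. Recent strategy-independent limits on tracking~\cite{Roda} concern classical signals and exclude those that jump at random times.

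\begin{table}
\caption{\textbf{Optimal steady-state averaging times at weak coupling.} For $d=0$, $\kappa\propto r^{-6}$.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Task & Electron only & With nucleus\\
\hline
Detect the spin ($d=0$) & $\kappa^{-2}$ & $\kappa^{-2}$\\
Separate $k_i$ from $\gamma$ ($d=0$) & $\kappa^{-4}$ & $\kappa^{-2}$\\
$m$-step parity (any $d$) & at least $\kappa^{-m}$ & $\kappa^{-2}$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} lists two consequences. First, take $d=0$ and two two-state defects with the same population $\rho$ and spin lifetime $1/\Lambda$, but different $k_i$. Odd correlators vanish, because $B$ changes sign under spin reversal. Both defects have $K_2=\rho e^{-\Lambda s}\,e_1\cdot e_2$ for axes $e_1,e_2$ and delay $s$. They first differ in $K_4$, which for equal axes is
\begin{equation}
K_4=\rho e^{-\Lambda(s_1+s_3)}\big[\rho+(1-\rho)e^{-(k_i+k_r)s_2}\big].
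\end{equation}
The best electron-only time is thus of order $\kappa^{-4}\propto r^{24}$. The nuclear sequence takes $\kappa^{-2}\propto r^{12}$. This remains true for any fixed $\zeta>0$, since the two curves $\mathcal S(T)/\mathcal S(0)$ differ by Eq.~\eqref{rates}.

Second, the exponent is unbounded even with the Stark shift. Let a hidden clock step at a constant rate around $2m$ positions. At even positions the defect is ionized. At the $m$ odd positions its charge is a bit drawn on entry. The first $m-1$ bits of a cycle are fair and independent. The last makes their sum even in one network and odd in the other. Both networks are finite and have $\rho=1/4$.

Given the clock path, a correlator involves only the bits of the positions that it samples, because the spin is erased between them. Any $m-1$ bits are fair and independent in both networks, so Eq.~\eqref{lower3} applies. The means of $\prod_{j=1}^m\chi(t_j)$, however, differ by twice the probability that the times fall in the $m$ odd positions of one cycle. This probability is positive and independent of $\kappa$, so the nuclear sequence takes $O(\kappa^{-2})$.

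\section{Discussion}

One spin that outlives ionization extends the spin probe from populations and decay constants to the full law of the charge. It also removes the need for resolved coupling, and the averaging time has the best possible dependence on that coupling. The sampling interval is set by the nuclear pulse length and is independent of $a$. Relative to Ref.~\cite{Marcks}, the sequence requires a radio-frequency drive and microwave tones on all four hyperfine lines.

The main physical assumption is that the nuclear projection survives charge cycling, which has to be tested for $\Ns$. A rough estimate is encouraging. The $^{15}$N hyperfine constants have magnitudes $160$ and $114$~MHz~\cite{Cox}. For the off-axis Jahn-Teller orientations they tilt the nuclear axis by $7^\circ$, and at 412~G they give an electron-nuclear mixing probability near $0.003$. Sudden switching then gives $1-\zeta\approx\sin^27^\circ+2(0.003)\approx0.02$. This estimate ignores intermediate states during capture.

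Equation~\eqref{rates} is insensitive to this loss. For general statistics, spin-independent nuclear errors with probability $p[n]$ per run multiply Eq.~\eqref{signal} by a factor within $2p[n]$ of one. They limit the usable window and number of pulses, by an amount that does not depend on the coupling.

Our bounds have a definite scope. They assume white probe noise, spin-erasing recapture and steady-state kinetics. A quench that shifts $\rho$, as in Ref.~\cite{Marcks}, can reveal the relaxation of the mean charge at lower order, and so can a resolvable Stark noise spectrum. At weak coupling, other resonant defects add their own signals, so the target must dominate them or be spectrally distinct. Finally, optimality concerns the exponent of $\kappa$. The factor $v_0^{-4}$ in Eq.~\eqref{runs} is large for ordinary fluorescence readout, which favors the pumped variant for a first experiment.

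The same sequence should apply to other dark defects with a charge-dependent hyperfine coupling. For $\Ns$, dwell-time statistics of each center would test directly whether traps account for the mismatch between $T_1$ and $T_c$.

\section{Methods}

\subsection{Signal and number of runs}\label{m:signal}

Each DEER shot has simultaneous $\pi$ pulses on the probe and electron at its midpoint, and a restoring electron pulse at its end. All operations on the defect permute $z$ eigenstates, so its spins can be treated as classical variables. Depolarization is a Poisson process of rate $\gamma$ that redraws the electron spin. Given the spin and charge history, the outcomes are independent with means $v\sin\phi$, where $v=v_0e^{-\Gamma\tau}$ and the echo phase satisfies $|\phi|\le b\tau$.

Let $s_{\rm in}$ be the electron spin at the end of step 1, and $s_{\rm out}$ its value just after the second swap. Both are zero for an ionized defect. Define $u_1=\E[s_{\rm in}Y_1|n]$. Write $\E[Y_2|n,s_{\rm out}]=\alpha+s_{\rm out}u_2$, with $u_2=0$ if $n(t_{\rm out})=0$.

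If the defect is ionized at either swap, $\xi$ does not affect either block and $\xi Y_1Y_2$ has mean zero. Otherwise $s_{\rm out}=\xi s_{\rm in}\prod_j\chi(t_j)$. Averaging over $\xi$ removes $\alpha$ and gives Eq.~\eqref{signal}, for any initial nuclear state.

Now take $\tau=1/\Gamma$ and $L=\lfloor\Gamma/2\Lambda\rfloor\ge\Gamma/4\Lambda$. In any shot, $\phi=sa\ell/2+\phi'$. Here $s$ is $s_{\rm in}$ or $s_{\rm out}$, $\ell$ is the time within the shot not separated from the swap by a spin reset or an ionization, and $\phi'$ is independent of $s$. The shot contributes the mean of $v\sin(a\ell/2)\cos\phi'$ to its weight. This is nonnegative because $b\tau\le1$.

With probability at least $\rho(1-\Lambda L\tau)\ge\rho/2$, the defect is neutral without a reset for a whole block. Then $\ell=\tau$ and $\phi'=0$ in each shot. Hence
\begin{align}
A\equiv\E u_1\,\E u_2&\ge\big[\tfrac12\rho Lv\sin(a\tau/2)\big]^2,\\
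\E[Y_1^2Y_2^2|\text{history}]&\le V\equiv(L+L^2v^2b^2\tau^2)^2 .
\end{align}
Using $\sin^2x\ge0.7x^2$ on $[0,1]$ and $4e^2<30$,
\begin{equation}
\frac V{A^2}\le\Big[23\Big(\frac b{\rho a}\Big)^2
\Big(1+\frac{30\Lambda}{v_0^2\kappa}\Big)\Big]^2 .
\label{var}
\end{equation}

To decouple the weights from $F$, wait for a time $s_0$ before each run, between $t_{\rm in}$ and $t_1$, and between $t_m$ and $t_{\rm out}$. Let $\pi$ be the stationary law. The gap~\eqref{gap} and the Cauchy-Schwarz inequality bound the transition probabilities by
\begin{equation}
|P_{s_0}(x,y)/\pi_y-1|\le e^{-\lambda s_0}/\mu\equiv\psi .
\end{equation}
Choose $\psi=\epsilon/32$. Given all earlier runs, the joint law of the two blocks and the sampling window has a density between $(1-\psi)^3$ and $(1+\psi)^3$ relative to three independent stationary segments. Since $u_1,u_2\ge0$ and $|F|\le1$, the conditional mean of a run is within $4\psi A=\epsilon A/8$ of $A\,\E F$.

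The deviations from these conditional means are martingale differences of variance at most $V$. By Chebyshev's inequality, their average over $1280V/(\epsilon A)^2$ runs exceeds $\epsilon A/8$ in magnitude with probability at most $1/20$. The same holds for $F=1$. With probability at least $0.9$ the ratio is therefore in error by at most $(\epsilon/2)/(1-\epsilon/4)<\epsilon$. With Eq.~\eqref{var}, this proves Result 1.

\subsection{Reduction to a classical record}\label{m:record}

We use the measurement-and-feedback representation of an interaction due to Kafri, Taylor and Milburn~\cite{KTM}. Let $\cD[c]\varrho=c\varrho c-\{c^2,\varrho\}/2$ for Hermitian $c$. Measuring $c$ continuously, with record $dY=2\langle c\rangle dt+dW$, and applying $e^{-ig\,dY}$ gives the averaged evolution~\cite{WM}
\begin{equation}
\dot\varrho=\cD[c]\varrho+\cD[g]\varrho-i[g,c\varrho+\varrho c].
\end{equation}
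Take $c=\sqrt\kappa B/2$ and $g=\sqrt\Gamma Z/2$, and add a second loop with $c$ and $g$ exchanged. The sum is
\begin{equation}
\dot\varrho=-i[H,\varrho]+\frac\Gamma2\cD[Z]\varrho+\frac{a^2}{8\Gamma}\cD[\sigma_z]\varrho ,
\end{equation}
where we used that $\varrho$ is diagonal in the charge. This is our model with electron dephasing rate $a^2/4\Gamma$. The rest of $\Gamma_e$ is added locally.

In this representation the defect and the probe remain in a product state, given the records. The defect influences the probe and its ancillas only through $Y$. All other outcomes and all control decisions can thus be generated causally from $Y$ and independent randomness, by a rule that is the same for both networks. Revealing $Y$ can only help the experimenter.

Write the conditional defect state in hidden state $x$ as $\pi_xf_x/q$, where $q=2$ without the nucleus and $q=4$ with it. In ionized states $f_x$ is the identity on a fictitious electron. We use the inner product
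\begin{equation}
\langle f,\tilde f\rangle=\sum_x\pi_x\,\mathrm{tr}(f_x\tilde f_x)/q .
\end{equation}
The steady state is $f=1$, and every state satisfies $1\le\|f\|^2\le q/\mu$.

Let $G_0$ generate the charge transitions and depolarization. If $Q$ is the rate matrix and $Q^*$ its adjoint with respect to $\pi$, then $G_0$ acts as $Q^*$ on components proportional to the electron identity. On each electron Pauli component it acts as $nQ^*n-\gamma$. For a real function $\varphi$,
\begin{equation}
\langle\varphi,Q^*\varphi\rangle=-\tfrac12\sum_{x\ne y}\pi_xQ_{xy}(\varphi_x-\varphi_y)^2 .
\end{equation}
This vanishes only for constants, and the Pauli components are zero on ionized states. So for $q=2$ there is a largest $\lambda>0$ with
\begin{equation}
\langle w,G_0w\rangle\le-\lambda\|w\|^2\quad\text{for all }w\perp1 .
\label{gap}
\end{equation}

Let $\cM f=(Bf+fB)/2$ and $h=\langle B,f\rangle$, so that $\|\cM\|$, $\|B\|$ and $|h|$ are at most one. Apart from unitary controls and feedback kicks, the conditional state obeys the filtering equation~\cite{WM,Bouten}
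\begin{equation}
df=Gf\,dt+\sqrt\kappa(\cM-h)f\,dW .
\label{filter}
\end{equation}
Here $G$ is $G_0$ plus electron dephasing, and $dW=dY-\sqrt\kappa h\,dt$ is a Wiener increment. Let a prime denote the second network, with its filter driven by the same record. For bounded drifts, Girsanov's theorem~\cite{LS} gives the relative entropy of the two records as
\begin{equation}
D=\frac\kappa2\int_0^t\E(h-h')^2\,dt' .
\label{KL}
\end{equation}
An error probability of at most $1/3$ requires total variation distance ${\rm TV}\ge1/3$, and Pinsker's inequality states $D\ge2\,{\rm TV}^2$.

\subsection{Bound for all protocols}

Take $q=4$. Unitary controls, feedback kicks and the hyperfine Hamiltonian preserve $\|f\|$, and dephasing cannot increase it. The operator $B$ lies in the sum of the centered scalar functions and the electron Pauli components. On that subspace $G_0$ satisfies Eq.~\eqref{gap}. Its orthogonal complement is also invariant, and $G_0$ is dissipative there. Thus $\langle f,Gf\rangle\le-\lambda h^2$, and It\^o's formula gives
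\begin{equation}
\frac d{dt}\E\|f\|^2\le-2\lambda\,\E h^2+\frac{16\kappa}\mu .
\end{equation}
Since $\|f\|^2$ starts at its minimum, $\int_0^t\E h^2dt'\le8\kappa t/(\mu\lambda)$.

By Eq.~\eqref{KL} with $h'=0$, each network has relative entropy at most $4\kappa^2t/(\mu\lambda)$ from a pure-noise record. If the networks can be distinguished, one of them has ${\rm TV}\ge1/6$ from that record, and hence $D\ge1/18$. This proves Eq.~\eqref{lower2}. For $d=0$ the pure-noise record describes an absent defect.

\subsection{Bound for electron-only protocols}

We work in the frame that follows all electron rotations, including the feedback kicks. The operator $B$ becomes $B_e$, with $\sigma_z$ replaced by $e\cdot\sigma$ for an axis $e$ determined by the past. Rotations commute with $G_0$. Dephasing adds to it a nonnegative multiple of $R_e-1$, where $R_e$ is the $\pi$ rotation about $e$. So $G$ still satisfies Eq.~\eqref{gap}.

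The correlators in Result 3 are
\begin{equation}
K_k=\langle1,\cM_{e_k}U_{k-1}\cM_{e_{k-1}}\cdots U_1\cM_{e_1}1\rangle ,
\label{K}
\end{equation}
with $U_j=\exp(s_jG_0)$, for all unit vectors $e_j$ and delays $s_j\ge0$.

Let $P$ project onto $1^\perp$ and set $\cN_e=P\cM_eP$. Substituting $U_j=|1\rangle\langle1|+U_jP$ expresses $K_k$ as
\begin{equation}
\beta_k=\langle B_{e_k},U_{k-1}\cN_{e_{k-1}}\cdots\cN_{e_2}U_1B_{e_1}\rangle
\end{equation}
plus products of lower-order $\beta$'s, with $\beta_1=0$. By induction, $\beta_k=\beta_k'$ for all $k<m$.

With $f=1+w$, Eq.~\eqref{filter} becomes the first line below. The second defines an auxiliary process for the primed network, which uses the \emph{unprimed} $h$ and $W$:
\begin{align}
dw&=Gw\,dt+\sqrt\kappa\,[B_e+(\cN_e-h)w]\,dW,\\
d\tilde w&=G'\tilde w\,dt+\sqrt\kappa\,[B_e'+(\cN_e'-h)\tilde w]\,dW .
\end{align}
Both start at zero. Their coefficients are bounded, so their second moments are finite. We compare $h$ with $\tilde h=\langle B_e',\tilde w\rangle$, and then $\tilde h$ with $h'$.

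\emph{Cancellation of low orders.} Let $X=(w,\tilde w)$, and use bold symbols for direct sums over the two networks. Set $\cV_0=\{0\}$. Let $\cV_j$ be the span of the vectors
\begin{equation}
\mathbf U_l\mathbf N_{e_l}\cdots\mathbf N_{e_2}\mathbf U_1\mathbf B_{e_1},\qquad 1\le l\le j,
\end{equation}
over all axes and delays. Each $\cV_j$ is invariant under $\mathbf G_0$ and under simultaneous rotations. It is therefore invariant under $\mathbf G$, whatever the feedback does. Also $\mathbf B_e\in\cV_1$ and $(\mathbf N_e-h)\cV_{j-1}\subseteq\cV_j$.

Let $P_j$ project onto $\cV_j^\perp$ and set $y_j=\E\|P_jX\|^2$. Invariance gives $P_j\mathbf G=P_j\mathbf GP_j$. For $j\ge1$ the noise term of $P_jX$ is $\sqrt\kappa P_j(\mathbf N_e-h)P_{j-1}X\,dW$. It\^o's formula then yields
\begin{align}
\dot y_0&\le-(2\lambda-8\kappa)y_0+4\kappa,\\
\dot y_j&\le-2\lambda y_j+4\kappa y_{j-1}\qquad(j\ge1).
\end{align}
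As $\kappa\le\lambda/8$, we have $y_j\le2(2\kappa/\lambda)^{j+1}$ at all times.

The difference $h-\tilde h$ is a linear functional of $X$ with norm at most $\sqrt2$. It vanishes on $\cV_{m-2}$, because $\beta_k=\beta_k'$ for $k<m$. Therefore
\begin{equation}
\E(h-\tilde h)^2\le4(2\kappa/\lambda)^{m-1}.
\label{cancel}
\end{equation}

\emph{Stability of the second filter.} Put $\delta=h-h'$ and $\Delta=w'-\tilde w$. The true primed filter is driven by $dW+\sqrt\kappa\,\delta\,dt$, so
\begin{align}
d\Delta={}&[G'\Delta+\kappa\delta(\cM_e'-h')f']\,dt\nonumber\\
&+\sqrt\kappa\,[(\cN_e'-h)\Delta+\delta w']\,dW .
\end{align}
We have $\|w'\|^2\le\|f'\|^2\le2/\mu$. In the derivative of $\|\Delta\|^2$, the second drift term contributes at most $2\kappa\|\Delta\|^2+4\kappa\delta^2/\mu$. The It\^o term contributes at most $8\kappa\|\Delta\|^2+4\kappa\delta^2/\mu$. Hence
\begin{equation}
\frac d{dt}\E\|\Delta\|^2\le-(2\lambda-10\kappa)\E\|\Delta\|^2+\frac{8\kappa}\mu\E\delta^2 .
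\end{equation}
Let $\Theta=\sup_t\E\delta^2\le4$. Since $\kappa\le\lambda/10$, it follows that $\E\|\Delta\|^2\le8\kappa\Theta/(\mu\lambda)$. Now $\delta=h-\tilde h-\langle B_e',\Delta\rangle$, so Eq.~\eqref{cancel} gives
\begin{equation}
\Theta\le8(2\kappa/\lambda)^{m-1}+\frac{16\kappa}{\mu\lambda}\Theta .
\end{equation}
For $\kappa\le\mu\lambda/32$ we obtain $\Theta\le16(2\kappa/\lambda)^{m-1}$. By Eq.~\eqref{KL},
\begin{equation}
D\le4\lambda t\,(2\kappa/\lambda)^m .
\end{equation}
Success requires $D\ge2/9$, which proves Eq.~\eqref{lower3}.

\emph{Attaining the exponent.} Sequential weak measurements~\cite{Wang} suffice. By continuity, $K_m\ne K_m'$ for some strictly positive delays. During a delay, physical dephasing acts as $p_0+p_1R$, where $R$ is a $\pi$ rotation and $p_0>p_1\ge0$. Its inverse is $(p_0-p_1R)/(p_0^2-p_1^2)$. So $K_m$ is a fixed linear combination of dephased correlators with optional $\pi$ pulses, and one of these, $\hat K$, differs between the networks.

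An out-of-phase Ramsey shot of length $\tau$, weighted by its outcome, acts on the defect as
\begin{equation}
\frac v{2i}\big[e^{\tau(G+ib\cM)}-e^{\tau(G-ib\cM)}\big]=vb\tau\,[\cM+O(\tau)],
\end{equation}
where $G$ now includes all of $\Gamma_e$. Randomize the electron and separate the runs by waits as in Sec.~\ref{m:signal}. The product of $m$ outcomes then has conditional mean $(vb\tau)^m[\hat K+O(\tau)+O(\psi)]$ and variance at most one. For small $\tau$ and $\psi$, fixed independently of $b$, the two networks are distinguished in $O(b^{-2m})=O(\kappa^{-m})$ runs of fixed duration. This completes the proof of Result 3.

\end{document}
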